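\documentclass[10pt,leqno]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[english]{babel}
\usepackage[T1]{fontenc}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand\N{\mathbb N}
\newcommand\R{\mathbb R}
\newcommand\e{{\rm e}}
\newcommand\eps{\varepsilon}
\newcommand\qed{\hfill $\square$}

\title{\bf Restricted invertibility in Orlicz spaces and in spaces with an unconditional basis}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\noindent{\bf Abstract.} \emph{We show that the restricted invertibility principle of Bourgain and Tzafriri fails
in some Orlicz sequence space, and we find, up to an absolute factor in the exponent, its best constant for
unconditional bases.}
\medskip

\section{Introduction and notation}

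\subsection{Introduction}

Let $T$ be an operator on $\ell_p^n$ whose diagonal entries are all equal to $1$. The restricted invertibility
principle of Bourgain and Tzafriri \cite{BT87} provides a set $\sigma$ of at least $cn$ coordinates such that the
corresponding submatrix $T_\sigma$ has an inverse of norm at most $C$, where $c$ and $C$ depend only on $p$ and
$\|T\|$. The Hilbertian case has since been much refined (\cite{Vershynin}, \cite{SS}, \cite{MSS2}), but for general
norms the results are weaker. For an unconditional basis with a lower $r$-estimate, $r < \infty$, one obtains sets of
size $n^{1 - \eps}$ for each $\eps > 0$ (\cite{BT87}, Theorem~6.1). For a subsymmetric basis, one obtains sets of
proportional size under an assumption on the Boyd indices (\cite{BT89}, Corollary~4.4); without that assumption,
Lechner \cite{Lechner} obtained sets of size $c\, n^{1/4}$, with an inverse of norm close to $1$. These works leave
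open whether proportional size can be reached for every unconditional basis, or at least for every symmetric one. To
our knowledge, neither question has been settled since.

We answer both in the negative. In Section~\ref{unconditional}, we prove that, for an arbitrary $1$-unconditional basis
and $\|I - T\| \leq K$, the best bound for $\|T_\sigma^{-1}\|$ on a set of density $\delta$ is $K^{\ell}$, up to an
absolute factor in the exponent, where $\ell = \log n / \log (1/\delta)$. Thus the size $n^{1 - \eps}$ is always
attained, with no lower estimate, whereas on sets of proportional size the inverse may be as large as a power of $n$. In
Section~\ref{example}, we construct one Orlicz function $\Psi$, satisfying $\Delta_2$, and one operator on $\ell_\Psi$
for which every prescribed bound on the inverse already fails on sets of size $n^{1 - \eps}$, for some $\eps > 0$. So
the exponent in the theorem of Bourgain and Tzafriri cannot be improved, even for a symmetric basis.

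The idea of that example is taken from Lef\`evre, Li, Queff\'elec and Rodr{\'\i}guez-Piazza (\cite{LLQR}, \S~4). To
get an injection of a Hardy-Orlicz space into a Bergman-Orlicz space which is weakly compact and Dunford-Pettis
without being compact, they use an Orlicz function which stays between $x^2$ and $x^4$ and is affine on longer and longer
intervals. The comparison with the powers makes a Hilbertian estimate available, and the affine pieces make the norm
behave as in $\ell_1$ at the critical heights. Both features serve here. The first one bounds our operator on
vectors with large support. The second one allows us to push a vector into a small part $\sigma$ of its support, keeping
its mass, without increasing its norm. (Orlicz functions oscillating between two powers are themselves classical: see
\cite{LT1}, Chapter~4.)

\subsection{Notation}

The scalars are real or complex. Our spaces $X$ are sequence spaces whose unit vectors $e_i$ form a
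\emph{$1$-unconditional} basis: $|x| \leq |y|$ coordinatewise implies $\|x\| \leq \|y\|$. When this basis is
normalized, $\|x\|_\infty \leq \|x\| \leq \|x\|_1$. It has a \emph{lower $r$-estimate} if
$\|\sum_j x_j\|^r \geq c \sum_j \|x_j\|^r$ for disjointly supported vectors $x_j$. If $\sigma$ is a set of indices,
$X_\sigma$ is the closed span of $\{e_i\,;\ i \in \sigma\}$, and $A_\sigma$ is the submatrix
$(A_{ij})_{i, j \in \sigma}$ of $A$, acting on $X_\sigma$. We write $\|A\|$ for the norm of $A$ on $X$, and $\|A\|_2$
for its norm on $\ell_2$.

For an Orlicz function $\Psi$ (convex, increasing, with $\Psi (0) = 0$), we put $\rho (x) = \sum_i \Psi (|x_i|)$. The
space $\ell_\Psi$ is normed by $\|x\| = \inf \{ r > 0\,;\ \rho (x/r) \leq 1\}$.
\medskip

A square matrix $G$ with zero diagonal defines a directed graph, with an edge $j \to i$ whenever $G_{ij} \neq 0$; then
$j$ is an \emph{in-neighbour} of $i$. Cycles, paths and distances refer to the underlying undirected graph, unless they
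are called directed. Two opposite edges count as a cycle of length $2$.
\medskip

Besides Chernoff's inequalities, three known results will be used.
\smallskip

(K) \emph{There is an absolute constant $K_0$ such that, for every operator $S$ on $X$ and all
$x_1, \ldots, x_m \in X$:}
\begin{displaymath}
\Big\| \Big( \sum_k |S x_k|^2 \Big)^{1/2} \Big\| \leq K_0\, \|S\|\, \Big\| \Big( \sum_k |x_k|^2 \Big)^{1/2} \Big\| \,.
\end{displaymath}
This is Krivine's theorem (\cite{LT2}, Theorem~1.f.14); for complex scalars, one separates real and imaginary parts.
\smallskip

(P) \emph{There is an absolute constant $K_1$ such that, for $0 < \eta \leq 1$ and every $n \times n$ matrix $A$ with zero
diagonal, $\{1, \ldots, n\}$ can be partitioned into at most $K_1 \eta^{-8}$ sets $\sigma$ with
$\|A_\sigma\|_2 \leq \eta\, \|A\|_2$.} Marcus, Spielman and Srivastava (\cite{MSS2}, Theorem~6.1) prove this for
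self-adjoint matrices, with $(6/\eta)^4$ sets. In general, one writes $A = A_1 + i A_2$ with $A_1$, $A_2$ self-adjoint and
takes a common refinement.
\smallskip

(S) \emph{If a matrix of $0$'s and $1$'s has at most $\Delta$ non-zero entries in each row and each column, one can
change the signs of its entries so that its norm on $\ell_2$ is at most $2 \sqrt \Delta$.} This is the signing theorem of
\cite{MSS1}, applied to the bipartite graph of the matrix.

\section{Unconditional bases}\label{unconditional}

An operator with $1$'s on the diagonal will be written $T = I - S$, where $S$ has zero diagonal. For $0 < \delta < 1$, the
relevant quantity is:
\begin{equation}
\ell = \frac{\log n}{\log (1/\delta)} \,\cdot
\end{equation}

\begin{theorem}\label{sharp}
There is an absolute constant $C$ such that the following holds for $K \geq 2$ and $1/n \leq \delta \leq K^{-C}$.\par
{\rm (a)} Let $X$ have a normalized $1$-unconditional basis $e_1, \ldots, e_n$, and let $S$ be an operator on $X$ with zero
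diagonal and $\|S\| \leq K$. Then $\{1, \ldots, n\}$ can be partitioned into at most $1/\delta$ sets $\sigma$ on which
$I - S_\sigma$ is invertible and:
\begin{displaymath}
\| (I - S_\sigma)^{-1} \| \leq K^{66\, \ell} \,.
\end{displaymath}

{\rm (b)} If $\ell \geq 400$, there exist such $X$ and $S$ for which every set $\sigma$ with $|\sigma| \geq \delta n$
satisfies:
\begin{displaymath}
\| (I - S_\sigma)^{-1} \| \geq K^{\ell / 200} \,.
\end{displaymath}
\end{theorem}

\noindent{\bf Remarks.} 1) Take $\delta = n^{-\eps}$, with $0 < \eps \leq 1$ and $n \geq K^{C/\eps}$. The largest set of the
partition has at least $n^{1 - \eps}$ elements, and the inverse has norm at most $K^{66/\eps}$ on it. By (b), this dependence
on $\eps$ is the right one.
\smallskip

2) If $\delta$ and $K$ are fixed, the bound in (b) is a positive power of $n$. Hence no choice of $\delta$ as a function of $K$
gives a bound independent of the dimension.
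\medskip

The proof rests on three lemmas. The first one is a change of density of the kind introduced by Johnson and Jones
\cite{JJ} and by Weis \cite{Weis}; what matters here is that the density is well conditioned.

\begin{lemma}\label{density}
Let $X$ have a normalized $1$-unconditional basis $e_1, \ldots, e_n$. For every operator $S$ on $X$, there is a diagonal
matrix $D$, with positive diagonal entries, such that:
\begin{displaymath}
\| D S D^{-1} \|_2 \leq 2 K_0\, \|S\| \qquad \text{and} \qquad \|D\|_2\, \|D^{-1}\|_2 \leq 2 K_0\, n^2 \,.
\end{displaymath}
\end{lemma}

\noindent{\bf Proof.} We may suppose that $\|S\| = 1$. Let $J$ be the matrix whose entries are all equal to $n^{-2}$; then
$\|J\| \leq 1$. The finite sums
\begin{displaymath}
\sum_k \big( |S x_k|^2 + |J x_k|^2 - 4 K_0^2\, |x_k|^2 \big) \,, \qquad x_k \in X \,,
\end{displaymath}
form a convex cone in $\R^n$. If one of them had all its coordinates positive, then $u = (\sum_k |x_k|^2)^{1/2}$ would be
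non-zero and would satisfy, for some $r > 1$:
\begin{displaymath}
2 r K_0\, u \leq \Big( \sum_k |S x_k|^2 \Big)^{1/2} + \Big( \sum_k |J x_k|^2 \Big)^{1/2} ,
\end{displaymath}
which (K) forbids. Separating the cone from the open positive orthant, we get $w \geq 0$, $w \neq 0$, such that:
\begin{displaymath}
\sum_i w_i \big( |(S x)_i|^2 + |(J x)_i|^2 \big) \leq 4 K_0^2 \sum_i w_i\, |x_i|^2 \,, \qquad x \in X \,.
\end{displaymath}
For $x = e_j$, this gives $n^{-4} \sum_i w_i \leq 4 K_0^2\, w_j$. So the matrix $D$ with diagonal entries $\sqrt{w_i}$ has the
two properties.
\qed
\medskip

The operators of our counterexamples come from a sparse random graph. Its short cycles are removed by the deletion method of
Erd\H{o}s \cite{Erdos}.

\begin{lemma}\label{graph}
There is an absolute constant $b_0$ with the following property. For every real $b \geq b_0$ and all integers $g \geq 4$ and
$n \geq b^{2g}$, there is an $n \times n$ matrix $G$, with entries in $\{0, 1, -1\}$ and zero diagonal, such that:\par
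{\rm (a)} each row and each column has at most $2b$ non-zero entries, and $\|G\|_2 \leq 3 \sqrt b$;\par
{\rm (b)} there is no cycle of length $\leq g$;\par
{\rm (c)} every set $W$ with $|W| \leq \sqrt n$ contains both ends of at most $2\, |W|$ edges;\par
{\rm (d)} if $b^{-1/4} \leq \delta \leq 1$ and $|\sigma| \geq \delta n$, there is $\sigma' \subseteq \sigma$, with
$|\sigma'| \geq \delta n/2$, each vertex of which has at least $\delta b / 12$ in-neighbours in $\sigma'$.
\end{lemma}

\noindent{\bf Proof.} Keep each edge $j \to i$, $i \neq j$, independently with probability $b/n$. We check that, for $b$ large,
each of three events has probability at least $9/10$.

The first one is (c). Since $\sqrt n \geq b^4$, it fails with probability at most:
\begin{displaymath}
\sum_{1 \leq m \leq \sqrt n} \binom{n}{m} \binom{m^2}{2m} \Big( \frac{b}{n} \Big)^{2m}
\leq \sum_{1 \leq m \leq \sqrt n} \Big( \frac{\e^3\, m\, b^2}{4n} \Big)^m
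\leq \sum_{m \geq 1} \Big( \frac{6}{b^2} \Big)^m .
\end{displaymath}

Next, let $A$ and $A'$ be disjoint sets with at least $b^{-1/4} n/3$ elements each. The number of edges from $A'$ to $A$ is
binomial, with mean
\begin{displaymath}
m (A, A') = b\, |A|\, |A'| / n \geq n \sqrt b / 9 \,.
\end{displaymath}
It is less than half its mean with probability at most $\exp (- n \sqrt b / 72)$. There are at most $3^n$ pairs $(A, A')$; the
second event is that this happens for none of them.

Finally, delete every edge $j \to i$ for which more than $2b$ edges leave $j$ or more than $2b$ edges enter $i$, and delete one
edge from each cycle of length $\leq g$. The expected number of cycles of length $l$ is at most $(2b)^l$. By Chernoff's inequality,
the expected number of deleted edges is therefore at most $2 n b\, \e^{-b/4} + 2\, (2b)^g \leq n/10$. The third event is that at most
$n$ edges are deleted.
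\smallskip

Fix a graph in these three events, perform the deletions, and choose signs by (S). Then (a), (b) and (c) hold. Moreover, for $A$ and
$A'$ as above, at least
\begin{equation}\label{mixing}
m (A, A')/2 - n \geq m (A, A') / 4
\end{equation}
edges from $A'$ to $A$ remain.

To get (d), remove from $\sigma$, one at a time and as long as possible, a vertex having fewer than $\delta b/12$ in-neighbours among
the vertices still present. Suppose that at least half of $\sigma$ is removed. Let $A$ consist of the first
$\lceil |\sigma|/2 \rceil$ removed vertices, and $A' = \sigma \setminus A$. Both sets have at least $\delta n/3$ elements, and there are
fewer than $|A|\, \delta b/12 \leq m (A, A')/4$ edges from $A'$ to $A$. This contradicts \eqref{mixing}. So the set $\sigma'$ which is
left has at least $\delta n/2$ elements.
\qed
\medskip

The next lemma says that no large set can avoid deep trees of $G$. By a \emph{tree of depth $L$ and degree $d$}, we mean a root,
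$d$ in-neighbours of the root (its \emph{children}), $d$ in-neighbours of each of these, and so on for $L$ generations, all these
vertices being distinct.

\begin{lemma}\label{trees}
Let $G$ be given by Lemma~\ref{graph}, with $b_0$ large enough, $L \geq 1$ and $g \geq 2L + 2$. Let $b^{-1/4} \leq \delta \leq 1$,
$d = \lceil \delta b/12 \rceil$, and let $1 \leq s \leq b^2$ be an integer. Then every set $\sigma$ with $|\sigma| \geq \delta n$ contains
$s$ disjoint trees of depth $L$ and degree $d$, with the following property.

Let $A_j$ be the union of their $j$-th generations, so that $|A_j| = s\, d^j$. Let $u_j$ be the vector, supported by $A_j$, whose value at
a vertex is the product of the entries of $G$ along the path from this vertex to its root (equal to $1$ at a root), and let
$u_{-1} = 0$. Then:
\begin{equation}\label{descent}
G u_j = d\, u_{j - 1} + v_j \,, \qquad 0 \leq j \leq L \,,
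\end{equation}
where $v_j$ has at most $2b\, |A_j|$ non-zero coordinates, all of modulus $1$.
\end{lemma}

\noindent{\bf Proof.} Let $\sigma'$ be given by Lemma~\ref{graph}~(d). A ball of radius $g$ has at most $2\, (4b)^g$ vertices, and
$2 s\, (4b)^g \leq b^{2g - 1/4}/2 \leq |\sigma'|$. We can thus pick $s$ roots in $\sigma'$ at mutual distances greater than $g$. Starting
from them, choose $d$ children in $\sigma'$ for each vertex already chosen, during $L$ generations. A repetition would give a cycle of
length at most $2L$, or two roots at distance at most $2L$; so we get disjoint trees.

Suppose that a vertex $i$ has two in-neighbours $w \neq w'$ in $A_j$. They lie in the same tree, since otherwise two roots would be at
distance at most $2L + 2$. The path joining them in this tree has length at most $2L$, so, by Lemma~\ref{graph}~(b), it must be the path
$w, i, w'$. Hence $w$ and $w'$ are children of $i$.

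It follows that the in-neighbours in $A_j$ of a vertex $i \in A_{j - 1}$ are exactly its $d$ children $w$. Since
$u_j (w) = G_{iw}\, u_{j - 1} (i)$, we get $(G u_j)_i = d\, u_{j - 1} (i)$. Any other vertex has at most one in-neighbour in $A_j$, and at
most $2b\, |A_j|$ edges leave $A_j$.
\qed
\bigskip

\noindent{\bf Proof of Theorem~\ref{sharp}.} (a) Let $D$ be given by Lemma~\ref{density}. The matrix $D S D^{-1}$ has zero diagonal, and we
apply (P) to it, with $\eta = (K_1 \delta)^{1/8}$. If $C$ is large enough, $\eta \leq 1$ and $2 K_0 K \eta \leq \delta^{1/16}$. We get a
partition into at most $1/\delta$ sets $\sigma$ such that:
\begin{displaymath}
\| D_\sigma S_\sigma D_\sigma^{-1} \|_2 \leq \delta^{1/16} \,.
\end{displaymath}
Every matrix $A$ satisfies $\|A\| \leq n\, \|A\|_2$. Hence, with $m = \lceil 64\, \ell \rceil$:
\begin{displaymath}
\| S_\sigma^m \| \leq 2 K_0\, n^3\, \delta^{m/16} \leq 2 K_0 / n \leq 1/2 \,,
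\end{displaymath}
because $n \geq 1/\delta \geq 2^C$. So $I - S_\sigma$ is invertible, with inverse $(I - S_\sigma^m)^{-1} \sum_{j < m} S_\sigma^j$. The norm of
this inverse is at most $2 K^m \leq K^{64 \ell + 2} \leq K^{66 \ell}$, as $\ell \geq 1$.
\medskip

(b) Put:
\begin{displaymath}
L = \lfloor \ell / 96 \rfloor \,, \qquad g = 6L \,, \qquad b = \delta^{-8} \,, \qquad \lambda = \delta^6 \,, \qquad
d = \lceil \delta b / 12 \rceil \,.
\end{displaymath}
Then $n \geq b^{2g}$ and, for $C$ large enough, $b \geq b_0$, $\delta \leq 1/12$ and $3 K \delta \leq 1$. In particular:
\begin{equation}\label{parameters}
\lambda d \geq 1 \qquad \text{and} \qquad \lambda \sqrt d \geq \delta^3 \,.
\end{equation}
Let $G$ be given by Lemma~\ref{graph}, and let $H$ be the matrix with entries $\lambda\, |G_{ij}|$. We define $X$ by the norm:
\begin{displaymath}
\| x \| = \max \Big( \max_{0 \leq j \leq 3L} \big\| H^j |x| \big\|_\infty \,,\ \delta^{3L}\, \|x\|_2 \Big) \,.
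\end{displaymath}
By Lemma~\ref{graph}~(b), two vertices are joined by at most one directed path of length $j \leq 3L$. The non-zero entries of $H^j$ are
therefore equal to $\lambda^j$, and there are at most $(2b)^j$ of them in each row. So the basis is normalized, it is clearly
$1$-unconditional, and the Cauchy-Schwarz inequality gives:
\begin{equation}\label{closing}
\big\| H^{3L} |y| \big\|_\infty \leq \big( \lambda \sqrt{2b}\, \big)^{3L} \|y\|_2 \leq \delta^{3L}\, \|y\|_2 \,.
\end{equation}

Let $y = \lambda G x$. We have $\|y\|_2 \leq 3 \delta^2 \|x\|_2 \leq \|x\|_2$ and $H^j |y| \leq H^{j + 1} |x|$. Using the latter for $j < 3L$,
and \eqref{closing} for $j = 3L$, we get $\|y\| \leq \|x\|$. Thus $S = K \lambda G$ has zero diagonal and satisfies:
\begin{displaymath}
\|S\| \leq K \qquad \text{and} \qquad \|S\|_2 \leq 3 K \delta^2 \leq \delta \,.
\end{displaymath}

Now let $|\sigma| \geq \delta n$. Apply Lemma~\ref{trees} with $s = 1$, call $o$ the root of the tree, and put
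$x = (\lambda d)^{-L} u_L \in X_\sigma$. We claim that $\|x\| \leq 1$. First, by \eqref{parameters}:
\begin{equation}\label{euclid}
\|x\|_2 = \big( \lambda \sqrt d\, \big)^{-L} \leq \delta^{-3L} \,.
\end{equation}
Next, let $j < L$. If two vertices of $A_L$ have directed paths of length $j$ to the same vertex, their distance in the tree is at most $2j$,
since there is no short cycle. They then have the same ancestor in $A_{L - j}$. Consequently, for every $j \leq 3L$, at most $d^{\min (j, L)}$
vertices of $A_L$ have a directed path of length $j$ to a given vertex, and:
\begin{displaymath}
\big\| H^j |x| \big\|_\infty \leq \lambda^j\, d^{\min (j, L)}\, (\lambda d)^{-L} \leq 1 \,.
\end{displaymath}
That proves the claim.

Since $\|S_\sigma\|_2 < 1$, we have $(I - S_\sigma)^{-1} x = \sum_{m \geq 0} S_\sigma^m x$, and we evaluate this series at $o$. The only directed
path of length at most $5L$ from a vertex of $A_L$ to $o$ is its path in the tree, for another one would create a cycle of length at most $6L$.
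Hence, for $m \leq 5L$, the coordinate $(S_\sigma^m x)_o$ vanishes unless $m = L$, and:
\begin{displaymath}
(S_\sigma^L x)_o = (K \lambda)^L\, d^L\, (\lambda d)^{-L} = K^L \,.
\end{displaymath}
By \eqref{euclid}, the terms with $m > 5L$ contribute at most $\sum_{m > 5L} \delta^{m - 3L} \leq 1$. We conclude that:
\begin{displaymath}
\| (I - S_\sigma)^{-1} \| \geq K^L - 1 \geq K^{\ell/96 - 2} \geq K^{\ell / 200} \,,
\end{displaymath}
as $\ell \geq 400$.
\qed

\section{An example}\label{example}

The space of Theorem~\ref{sharp}~(b) depends on $n$ and is tailored to one graph. We now obtain the failure of the principle inside a single
space with a symmetric basis. The failure is also stronger: the operator is not even bounded below on $X_\sigma$ by the prescribed constant,
before any projection onto $X_\sigma$.

\begin{theorem}\label{orlicz}
There exist an Orlicz function $\Psi$, with
\begin{equation}\label{envelope}
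t^4 / 4 \leq \Psi (t) \leq t^2 \quad (0 \leq t \leq 1) \qquad \text{and} \qquad \Psi (rt) \leq r^4\, \Psi (t) \quad (r \geq 1,\ t \geq 0) \,,
\end{equation}
and an operator $T$ on $\ell_\Psi$, with $1$'s on the diagonal and $\|T\| \leq 49$, having the following property. For each integer
$L \geq 4$, there are infinitely many $N$ such that every set $\sigma \subseteq \{1, \ldots, N\}$ with
\begin{displaymath}
|\sigma| \geq N^{1 - \frac{1}{100 L^2}}
\end{displaymath}
supports a vector $x \neq 0$ for which $\| T x \| \leq 2^{3 - L}\, \|x\|$.
\end{theorem}

For such a set, either $T_\sigma$ is not invertible or $\|T_\sigma^{-1}\| \geq 2^{L - 3}$. The second condition in \eqref{envelope} implies that
$\Psi \in \Delta_2$ and that $\ell_\Psi$ has a lower $4$-estimate, so this space is within the scope of Theorem~6.1 of \cite{BT87}.
\medskip

\noindent{\bf Proof.} For an integer $\gamma \geq 2$, put:
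\begin{displaymath}
\theta = \gamma^3 \,, \qquad b = \theta^3 \,, \qquad \lambda = \theta^{-2} = \theta / b \,,
\end{displaymath}
and let $\zeta$ be the continuous function on $[0, +\infty)$ defined by:
\begin{displaymath}
\zeta (t) = t \ \text{ on } [1, \gamma] \,, \qquad \zeta (t) = t^4 / \gamma^3 \ \text{ on } [\gamma, \theta] \,, \qquad
\zeta (\theta t) = b\, \zeta (t) \,.
\end{displaymath}
It is linear on each interval $[\theta^j, \gamma\, \theta^j]$, $j \in \mathbb Z$, and $t^3 / \gamma^2 \leq \zeta (t) \leq t^3$.

We shall insert finite pieces of such functions, with larger and larger $\gamma$, into $t^2$. Fix a sequence $(L_k)_{k \geq 1}$ in which each
integer $L \geq 4$ occurs infinitely often, and no other. Start with $\mu_0 (t) = t^2$, $a_0 = c_0 = 1$ and $N_0 = 0$. Suppose that
$a_{k - 1}, c_{k - 1} \in (0, 1]$, $N_{k - 1}$ and $\mu_{k - 1}$ are defined, with $c_{k - 1} t^2 \leq \mu_{k - 1} (t) \leq t^2$. Write $L = L_k$, choose
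\begin{equation}\label{gamma}
\gamma \geq \max \big( 1/a_{k - 1} ,\ 1/c_{k - 1} ,\ 144^L ,\ b_0 \big)
\end{equation}
so large that the integer $n_k = b^{4L + 4}$ satisfies
\begin{equation}\label{room}
n_k^{1 - \frac{1}{100 L^2}} \geq n_k^{1 - \frac{1}{90 L^2}} + N_{k - 1} \,,
\end{equation}
and set $N_k = N_{k - 1} + n_k$, $c_k = \theta^{-L - 4}$ and:
\begin{displaymath}
\mu_k (t) = \min \Big( \mu_{k - 1} (t) \,,\ \max \big( \theta\, \zeta (t) ,\ c_k t^2 \big) \Big) \,.
\end{displaymath}
Finally, pick $0 < a_k \leq c_k / \theta$ with $n_k\, a_k^2 \leq 2^{-k}$. When $k$ is fixed, the letters $L$, $\gamma$, $\theta$, $b$, $\lambda$
and $\zeta$ will refer to this step.
\medskip

\noindent{\bf Fact 1.} \emph{We have $c_k t^2 \leq \mu_k (t) \leq t^2$ for all $t$, and:}\par
(i) \emph{$\mu_k (t) = \mu_{k - 1} (t)$ for $t \geq a_{k - 1}$;}\par
(ii) \emph{$\mu_k (t) = \theta\, \zeta (t)$ for $c_k \leq t \leq \gamma\, \theta^{-2}$;}\par
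(iii) \emph{$\mu_k (t) = c_k t^2$ for $t \leq c_k / \theta$;}\par
(iv) \emph{$\mu_k (\theta t) \leq b\, \mu_k (t)$ and $\mu_k (\lambda t) \leq \mu_k (t) / b$ for all $t$.}
\medskip

\noindent{\bf Proof.} The first assertion holds since $c_k \leq c_{k - 1}$. Then we use $\gamma t^3 \leq \theta \zeta (t) \leq \theta t^3$ and
\eqref{gamma}. For $t \geq a_{k - 1}$, we have $\theta \zeta (t) \geq t^2$, whence (i). For $t \leq \gamma \theta^{-2}$, we have
$\theta \zeta (t) \leq c_{k - 1} t^2$, so that $\mu_k (t) = \max (\theta \zeta (t), c_k t^2)$. The first term is the larger one if $t \geq c_k$, and the
second if $t \leq c_k / \theta$. This gives (ii) and (iii).

The inequalities in (iv) are preserved by taking minima and maxima, and they hold for $\zeta$ and for $t^2$. They hold for $\mu_{k - 1}$ too,
because $\mu_{k - 1} (rt) \leq \theta\, r^2 \mu_{k - 1} (t)$ for every $r > 0$.
\qed
\medskip

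The functions $\mu_k$ decrease to a function $\mu$, and $\mu = \mu_k$ on $[a_k, +\infty)$ by (i). For $f = \mu_k$ or $f = \mu$, the ratio $f (t)/t$ is
non-decreasing and $f (t)/t^4$ is non-increasing, since these properties also pass to minima and maxima. We can therefore define Orlicz functions by:
\begin{displaymath}
\Psi (t) = \int_0^t \mu (r)\, \frac{dr}{r} \,, \qquad \Psi_k (t) = \int_0^t \mu_k (r)\, \frac{dr}{r} \,\cdot
\end{displaymath}
They satisfy $\mu / 4 \leq \Psi \leq \mu$ and $\mu_k / 4 \leq \Psi_k \leq \mu_k$. As $\mu (1) = 1$, we get \eqref{envelope}. The function $\Psi_k$ inherits
the inequalities (iv), and $\Psi \leq \Psi_k \leq \Psi + a_k^2$. Let $I_k = \{N_{k - 1} + 1, \ldots, N_k\}$ and $\rho_k (x) = \sum_i \Psi_k (|x_i|)$. For $x$
supported by $I_k$, we thus have:
\begin{equation}\label{modulars}
\rho (x) \leq \rho_k (x) \leq \rho (x) + 2^{-k} \,.
\end{equation}

Let $G$ be the matrix of Lemma~\ref{graph} for $b$, $g = 2L + 2$ and $n = n_k = b^{2g}$, indexed by $I_k$. We put $S_k = \lambda G$, and we let $S$ be the
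block diagonal matrix with blocks $S_k$.
\medskip

\noindent{\bf Fact 2.} \emph{The matrix $S$ defines an operator on $\ell_\Psi$, and $\|S\| \leq 24$.}
\medskip

\noindent{\bf Proof.} Fix $k$, let $x$ be supported by $I_k$, with $\rho_k (x) \leq 2$, and let $y = S_k x$. We shall prove that:
\begin{equation}\label{key}
\rho_k (y / 12) \leq \rho_k (x) \,.
\end{equation}

The small values of $y$ are handled by the Hilbertian estimate. Since $\|S_k\|_2 \leq 3 \theta^{-1/2} \leq 1$ and $c_k t^2 \leq 4 \Psi_k (t)$, we have:
\begin{equation}\label{hilbert}
c_k \|y\|_2^2 \leq c_k \|x\|_2^2 \leq 4\, \rho_k (x) \leq 8 \,.
\end{equation}
Let $A = \{ i\,;\ |y_i| > c_k / \theta \}$, and let $y^{(0)}$ be the restriction of $y$ to the complement of $A$. By (iii) and \eqref{hilbert},
$\rho_k (y^{(0)}) \leq 4 \rho_k (x)$.

For the large values, we use the sparsity of $G$. By \eqref{hilbert}, $|A| \leq 8\, \theta^2 c_k^{-3} = 8\, \theta^{3L + 14}$. Let $W$ be the union of $A$ and
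of the in-neighbours of its elements. As $L \geq 4$:
\begin{displaymath}
|W| \leq 3b\, |A| \leq 24\, \theta^{3L + 17} \leq \theta^{6L + 6} = \sqrt{n_k} \,.
\end{displaymath}
By Lemma~\ref{graph}~(c), every non-empty subset of $W$ has a vertex lying on at most $4$ of the edges within this subset. Removing such vertices one
after the other, we assign each edge within $W$ to one of its two ends, so that no vertex receives more than $4$ edges. Among the edges $j \to i$ with
$i \in A$, let $E_1$ consist of those assigned to $j$, and $E_2$ of those assigned to $i$. Then $y = y^{(0)} + y^{(1)} + y^{(2)}$, where:
\begin{displaymath}
y^{(m)}_i = \lambda \sum_{j \,:\, (j \to i) \in E_m} G_{ij}\, x_j \,, \qquad m = 1, 2 \,.
\end{displaymath}

For $m = 1$, each of these sums has at most $2b$ terms, and each $j$ occurs in at most $4$ sums. By convexity, the equality $\lambda = \theta / b$ and (iv):
\begin{displaymath}
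\rho_k (y^{(1)} / 2) \leq \frac{1}{2b} \sum_{(j \to i) \in E_1} \Psi_k (\theta\, |x_j|) \leq \frac{1}{2} \sum_{(j \to i) \in E_1} \Psi_k (|x_j|)
\leq 2\, \rho_k (x) \,.
\end{displaymath}
For $m = 2$, each sum has at most $4$ terms, and each $j$ occurs in at most $2b$ sums. So:
\begin{displaymath}
\rho_k (y^{(2)} / 4) \leq \frac{1}{4} \sum_{(j \to i) \in E_2} \Psi_k (\lambda\, |x_j|) \leq \frac{1}{4b} \sum_{(j \to i) \in E_2} \Psi_k (|x_j|)
\leq \frac{1}{2}\, \rho_k (x) \,.
\end{displaymath}
Thus $\rho_k (y^{(m)} / 4) \leq \rho_k (x)$ for $m = 0, 1, 2$, and \eqref{key} follows by convexity.

Now let $x \in \ell_\Psi$, with $\rho (x) \leq 1$, and let $x^{(k)}$ be its restriction to $I_k$. By \eqref{modulars}, $\sum_k \rho_k (x^{(k)}) \leq 2$. Hence
\eqref{key} applies to each $x^{(k)}$, and $\rho (S x / 12) \leq 2$. This gives $\|S x\| \leq 24$.
\qed
\medskip

We take $T = I - 2S$. It has $1$'s on the diagonal, and $\|T\| \leq 49$. Fix $k$, and let $\sigma \subseteq \{1, \ldots, N_k\}$ have at least
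$N_k^{1 - 1/(100 L^2)}$ elements. The linear pieces of $\mu$ now come into play.
\medskip

\noindent{\bf Fact 3.} \emph{There are disjointly supported vectors $x_0, \ldots, x_L \in X_\sigma$, with $1/4 \leq \|x_j\| \leq 1$, such that, with
$x_{-1} = 0$:}
\begin{displaymath}
\| S x_j - x_{j - 1} \| \leq (2/b)^{1/4} \,, \qquad 0 \leq j \leq L \,.
\end{displaymath}

\noindent{\bf Proof.} Put $\delta = \gamma^{-1/(2L)}$. Since $n_k = \gamma^{36 (L + 1)}$ and $72\, L (L + 1) \leq 90\, L^2$, we have
$b^{-1/4} \leq \delta \leq n_k^{-1/(90 L^2)}$, and \eqref{room} gives $|\sigma \cap I_k| \geq \delta n_k$. Apply Lemma~\ref{trees} to $\sigma \cap I_k$, with
$s = \theta^5$, and set:
\begin{displaymath}
x_j = h_j\, u_j \,, \qquad \text{where} \quad h_j = \theta^{-2} (\lambda d)^{-j} = \theta^{-2 - j}\, (b/d)^j \,.
\end{displaymath}
By \eqref{descent}, $S x_j - x_{j - 1} = \lambda h_j v_j$.

Now $1 \leq b/d \leq 12/\delta$, so \eqref{gamma} yields $1 \leq (b/d)^j \leq 12^L \sqrt \gamma \leq \gamma$ for $j \leq L$. In other words, $h_j$ belongs to the
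interval $[\theta^{-2 - j}, \gamma\, \theta^{-2 - j}]$, on which $\zeta$ is linear. Moreover, $h_j$ and $\lambda h_j$ both lie in $[c_k, \gamma \theta^{-2}]$, where
$\mu = \theta \zeta$ by (ii). Therefore:
\begin{displaymath}
\mu (h_j) = \theta\, b^{-2 - j}\, (b/d)^j = \frac{1}{\theta^5 d^j} = \frac{1}{|A_j|} \qquad \text{and} \qquad
\mu (\lambda h_j) = \frac{1}{b^2\, |A_j|} \,\cdot
\end{displaymath}
The first equality gives $1/4 \leq \rho (x_j) \leq 1$, hence $1/4 \leq \|x_j\| \leq 1$. The second gives $\rho (\lambda h_j v_j) \leq 2/b$, hence
$\| \lambda h_j v_j \| \leq (2/b)^{1/4}$, by \eqref{envelope}.
\qed
\medskip

To finish, let $x = \sum_{j = 0}^L 2^{-j} x_j$. It is supported by $\sigma$, and $\|x\| \geq \|x_0\| \geq 1/4$. On the other hand:
\begin{displaymath}
T x = 2^{-L} x_L - \sum_{j = 0}^L 2^{1 - j}\, (S x_j - x_{j - 1}) \,,
\end{displaymath}
so that, by Fact~3 and \eqref{gamma}:
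\begin{displaymath}
\| T x \| \leq 2^{-L} + 4\, (2/b)^{1/4} \leq 2^{1 - L} \leq 2^{3 - L}\, \|x\| \,.
\end{displaymath}
Each $L \geq 4$ equals $L_k$ for infinitely many $k$, and the corresponding integers $N = N_k$ have the required property. Theorem~\ref{orlicz} is proved.
\qed
\bigskip

\noindent{\bf Remarks.} 1) Symmetric bases need a bound for the inverse which tends to infinity as $\eps \to 0$, on sets of size $n^{1 - \eps}$. We have not
found its exact order: for $K = 48$ and small $\eps$, Theorems~\ref{orlicz} and~\ref{sharp}~(a) place its logarithm between constant multiples of
$1/\sqrt \eps$ and of $1/\eps$.
\smallskip

2) Because of the long affine pieces of $\Psi$, the conjugate function does not satisfy $\Delta_2$, and $\ell_\Psi$ is not reflexive. We do not know whether
sets of proportional size can be obtained in every superreflexive space with an unconditional basis.
\bigskip

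On $\ell_2$, the solution \cite{MSS2} of the Kadison-Singer problem shows that, for every operator with $1$'s on the diagonal, $\N$ splits into finitely many
sets on each of which the operator is bounded below. This form of the principle is lost as well.

\begin{corollary}
Let $X = \ell_\Psi$ and $T$ be as in Theorem~\ref{orlicz}. In every finite partition of $\N$, there is a set $\sigma$ such that the restriction of $T$ to
$X_\sigma$ is not an into-isomorphism.
\end{corollary}

\noindent{\bf Proof.} Suppose that the partition has $r$ sets. For each $L$, take an integer $N$ given by Theorem~\ref{orlicz}, so large that
$N^{1/(100 L^2)} \geq r$. One of the sets has at least $N/r$ elements in $\{1, \ldots, N\}$, and so supports a vector $x \neq 0$ with
$\|T x\| \leq 2^{3 - L} \|x\|$. Some set of the partition is obtained for infinitely many $L$.
\qed

\end{document}
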